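\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title[On injective Banach spaces]
{On injective Banach spaces and \(L_1\)-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that if an injective Banach space \(X\) does not contain
\(\ell_\infty(\theta^+)\), \(\theta\) an infinite cardinal, then the
\(\ell_\infty\)-sum of \(\theta\) copies of \(X\) is isomorphic to a
\(1\)-injective space. No restriction is placed on the projection
constant or on the density of \(X\). In particular, when \(X\) does not
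contain \(\ell_\infty(\omega_1)\), the countable sum \(\ell_\infty(X)\)
is isomorphic to \(C(L)\) for an extremally disconnected compact space
\(L\), and so is \(X\) itself if it contains \(c_0(X)\).

It is also shown that an injective space containing \(\ell_1(\kappa)\),
\(\kappa\) infinite, contains \(C(\{0,1\}^\kappa)\). This is a
non-separable counterpart of theorems of Lazar-Lindenstrauss and
Rosenthal. The same method shows that every injective space which does
not contain \(\ell_\infty(\omega_1)\), and every injective space of
density continuum, is isomorphic to an \(L_1\)-predual.
\end{abstract}
\maketitle

\section{Introduction} \label{S:1}
A Banach space is called \(\lambda\)-injective if it is the range of a
projection of norm at most \(\lambda\) in every Banach space containing
it, and injective if this holds for some \(\lambda\). By the work of
Goodner, Nachbin and Kelley \cite{Go}, \cite{N}, \cite{Ke}, the
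\(1\)-injective spaces are, up to isometry, the spaces \(C(K)\) with
\(K\) Stonean, that is, compact and extremally disconnected. In
particular they are \(L_1\)-preduals: their duals are isometric to
\(L_1(\mu)\)-spaces.

Since that work the central question on injective spaces has been
whether they are all isomorphic to \(1\)-injective ones; see
\cite[Section 1.6.1]{AC} and the introduction of \cite{KR}. The positive
results in the literature require either a special kind of space or a
small constant. Lindenstrauss \cite{L2} treated the subspaces of
\(\ell_\infty\), and Haydon \cite{H} the biduals. Amir \cite{Am},
Isbell and Semadeni \cite{IS}, and Wolfe \cite{W} treated certain
\(C(K)\)-spaces. A space which is \((1+\epsilon)\)-injective for every
\(\epsilon>0\) is \(1\)-injective \cite{L1}, \cite{KL}, and
finite-dimensional spaces with \(\lambda\) close to \(1\) are studied in
\cite{Z}, \cite{DL}. For a general injective space the main tool is
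Rosenthal's method \cite{R1}, \cite{R2}, which produces subspaces
isomorphic to \(\ell_\infty(\Gamma)\). Such subspaces may be very small
compared with the whole space. For instance, the spaces
\(L_\infty(\mu)\) with \(\mu\) finite have arbitrarily large density,
yet none of them contains \(\ell_\infty(\omega_1)\).

In the present paper we associate with an arbitrary injective space a
\(1\)-injective space which determines it up to multiplicity. We write
\(\ell_\infty(\theta,X)\) for the \(\ell_\infty\)-sum of \(\theta\)
copies of \(X\), and \(\ell_\infty(X)\) for the countable sum.

\begin{Thm} \label{T:1}
Let \(\theta\) be an infinite cardinal and let \(X\) be a
\(\lambda\)-injective space which does not contain
\(\ell_\infty(\theta^+)\). Then \(\ell_\infty(\theta,X)\) is isomorphic
to a \(1\)-injective space, with a constant depending only on
\(\lambda\).
\end{Thm}

For \(\theta\geq\dens X\) this is a routine application of the
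decomposition method. The point is that \(\theta\) is unrelated to the
density of \(X\). The case \(\theta=\aleph_0\), for example, covers all
injective subspaces of all spaces \(C(K)\) with \(K\) satisfying the
countable chain condition (ccc).

\begin{Cor} \label{C:1}
Let \(X\) be an injective space which does not contain
\(\ell_\infty(\omega_1)\). Then \(\ell_\infty(X)\) is isomorphic to a
\(1\)-injective space. If \(X\) contains \(c_0(X)\), then \(X\) is
isomorphic to a \(1\)-injective space.
\end{Cor}

The starting point of the proof is that the modulus \(S=|P|\) of a
projection satisfies \(S\leq S^2\). The powers of \(S\) may grow
exponentially, but the inequality allows us to damp them by
multiplication operators and to obtain a bounded positive harmonic
family. The harmonic families dominated by this one form a
\(1\)-injective space, and a minimum principle shows that this space is
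normed by operators which factor through \(S\). This is the content of
Theorem \ref{T:4}.

We next consider the subspaces of \(X\) itself. Lazar and Lindenstrauss
\cite{LL} found the space of continuous functions on the Cantor set
inside every separable \(L_1\)-predual with non-separable dual. Gasparis
\cite{Ga} obtained this theorem from a construction of almost commuting
contractive projections, and Rosenthal \cite{R3} proved an isomorphic
version for operators on \(C[0,1]\). We prove a non-separable
counterpart for injective spaces. Put \(\Delta_\kappa=\{0,1\}^\kappa\),
let \(G_\kappa\) be the Gleason cover of \(\Delta_\kappa\), and let
\(\cc=2^{\aleph_0}\).

\begin{Thm} \label{T:2}
Let \(K\) and \(L\) be Stonean spaces, with \(L\) ccc. Suppose that the
range of the operator \(T\colon C(K)\to C(L)\) contains a closed
subspace of density \(\kappa>\cc\). Then there exists an operator
\(U\colon C(\Delta_{\kappa^{\aleph_0}})\to C(K)\) such that \(TU\) is an
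isomorphic embedding.
\end{Thm}

\begin{Cor} \label{C:2}
Let \(X\) be an infinite-dimensional injective space and \(\kappa\) an
infinite cardinal. Assume that either
\begin{enumerate}
\item \(X\) contains \(\ell_1(\kappa)\), or
\item \(X\) does not contain \(\ell_\infty(\omega_1)\), and
\(\kappa=\dens X\).
\end{enumerate}
Then \(X\) has a complemented subspace isomorphic to
\(C(G_{\kappa^{\aleph_0}})\). In particular, \(X\) contains
\(C(\Delta_\kappa)\).
\end{Cor}

For \(1\)-injective \(X\) this follows from the theorem of Balcar and
Fran\v{e}k \cite{BF} on independent families in complete Boolean
algebras. For earlier work on the density of injective spaces we refer
to \cite{R2}, \cite{Ar}. Corollary \ref{C:2} leads to our last result,
in which no sum is taken.

\begin{Thm} \label{T:3}
Let \(X\) be an injective space which either does not contain
\(\ell_\infty(\omega_1)\), or has density \(\cc\). Then \(X\) is
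isomorphic to an \(L_1\)-predual.
\end{Thm}

We do not claim that the sum can be removed from Theorem \ref{T:1} in
general, nor that the \(L_1\)-predual in Theorem \ref{T:3} can be taken
to be a \(C(K)\)-space.

\section{Preliminaries} \label{S:2}
Scalars are real, and operators are bounded and linear. We say that
\(X\) {\em contains} \(Y\) if \(Y\) is isomorphic to a closed subspace
of \(X\). We use \cite{AB} as a reference for vector lattices and
\cite{Ko} for Boolean algebras. A Dedekind complete vector lattice with
a strong unit, under the order unit norm, is isometric to \(C(K)\) for a
Stonean \(K\), and is thus \(1\)-injective.

The clopen subsets of a Stonean space \(K\) form a complete Boolean
algebra \(\Clop(K)\). A {\em partition} of \(K\) is a family \((p_i)\)
of pairwise disjoint, possibly empty, clopen sets with dense union. If
\((f_i)\) is bounded in \(C(K)\), then \(\sum_i 1_{p_i}f_i\) denotes the
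unique continuous function which agrees with \(f_i\) on \(p_i\) for all
\(i\). We write \(c(K)\leq\theta\) if every disjoint family of non-empty
open sets has cardinality at most \(\theta\). Multiplication by \(g\) is
denoted by \(M_g\), and \(M_b=M_{1_b}\). The Gleason cover of a compact
space is the Stone space of its algebra of regular open sets. Continuous
maps defined on a Stonean space lift through continuous surjections of
compact spaces \cite{Gl}.

Let \(K\) and \(L\) be Stonean. The operators from \(C(K)\) to \(C(L)\)
form a Dedekind complete vector lattice, and \(\|T\|=\|\,|T|1\|\). If a
family of functions in \(C(L)\) has infimum \(0\), then for every
\(\epsilon>0\) the points at which some member of the family is less
than \(\epsilon\) form a dense open set. For positive operators we have
\((R\wedge R')1=\inf\{R1_{K\setminus b}+R'1_b: b\in\Clop(K)\}\). Hence
if \(R\wedge R'=0\) and \(\epsilon>0\), every non-empty clopen subset of
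\(L\) contains a non-empty clopen set \(p\) such that
\begin{equation} \label{1}
R1_{K\setminus b}+R'1_b<\epsilon \text{ on } p,
\text{ for some } b\in\Clop(K).
\end{equation}
The next proposition is in the spirit of de Pagter's description of the
components of a positive operator \cite{dP}.

\begin{Prop} \label{P:1}
Let \(K\), \(L\) be Stonean, let \(R,T\colon C(K)\to C(L)\) satisfy
\(|R|\leq|T|\), and let \(\epsilon>0\). There exist a partition
\((p_i)\) of \(L\) and functions \(g_i\in C(K)\), \(\|g_i\|\leq1\), such
that \(\|M_{p_i}(R-TM_{g_i})\|\leq\epsilon\) for all \(i\). If
\(0\leq R\leq T\), the \(g_i\) can be chosen non-negative.
\end{Prop}
\begin{proof}
By Freudenthal's spectral theorem there are pairwise disjoint positive
operators \(T_1,\dots,T_m\), signs \(s_k\) and scalars
\(c_k\in[-1,1]\) such that \(T=\sum s_kT_k\) and
\(\|R-\sum c_kT_k\|\leq\epsilon/2\). When \(0\leq R\leq T\) we take
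\(s_k=1\) and \(c_k\geq0\). Put \(\eta=\epsilon/(4m^2)\).

Inside any non-empty clopen subset of \(L\), repeated use of \eqref{1}
gives a non-empty clopen \(p\), together with sets
\(b_{kl}\in\Clop(K)\), \(k<l\), such that
\(T_k1_{K\setminus b_{kl}}+T_l1_{b_{kl}}<\eta\) on \(p\). Set
\(b_{lk}=K\setminus b_{kl}\) and \(b_k=\bigcap_{l\ne k}b_{kl}\). The
\(b_k\) are pairwise disjoint and \(T_k1_{K\setminus b_k}\leq m\eta\) on
\(p\). Let \(g=\sum s_kc_k1_{b_k}\). Since \(s_kg-c_k\) vanishes on
\(b_k\),
\[\Bigl\|M_p\Bigl(TM_g-\sum_k c_kT_k\Bigr)\Bigr\|
\leq\sum_k\|M_pT_kM_{s_kg-c_k}\|\leq2m^2\eta=\epsilon/2.\]
A maximal disjoint family of such sets \(p\) is the required partition.
\end{proof}

We shall use the following results of Rosenthal \cite{R1}.
\begin{enumerate}
\item[(R1)] If \((\mu_n)\) is a bounded sequence of positive finitely
additive measures on the subsets of \(\mathbb{N}\) and \(\epsilon>0\),
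there is an infinite \(M\subset\mathbb{N}\) with
\(\mu_n(M\setminus\{n\})<\epsilon\) for all \(n\in M\).
\item[(R2)] Let \(\Gamma\) be infinite. An operator \(U\) on
\(\ell_\infty(\Gamma)\) with \(\inf_\gamma\|Ue_\gamma\|>0\) is an
isomorphism on some \(\ell_\infty(\Gamma')\), \(|\Gamma'|=|\Gamma|\).
Thus if \(X\) is injective and \(U\colon c_0(\Gamma)\to X\) satisfies
\(\inf_\gamma\|Ue_\gamma\|>0\), then \(X\) contains
\(\ell_\infty(\Gamma)\).
\item[(R3)] Every infinite-dimensional injective space contains
\(\ell_\infty\).
\end{enumerate}
As in \cite{R2}, the absence of \(\ell_\infty(\Gamma)\) translates into
a chain condition.

\begin{Prop} \label{P:2}
Let \(X\) be an infinite-dimensional \(\lambda\)-injective space. There
exists a Stonean space \(K\) with the following properties.
\begin{enumerate}
\item \(X\) is \(\lambda\)-isomorphic to a subspace of \(C(K)\), which
is the range of a projection of norm at most \(\lambda^2\).
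\item If \(\tau\) is regular and uncountable, and \(K\) has \(\tau\)
pairwise disjoint non-empty open subsets, then \(X\) contains
\(\ell_\infty(\tau)\).
\item There is a family of at most \(\dens X\) clopen sets such that
every member of \(\Clop(K)\) is the supremum of a disjoint subfamily.
\end{enumerate}
\end{Prop}
\begin{proof}
Regard \(X\) as a subspace of \(C(\Omega)\), \(\Omega\) Stonean, and let
\(P\) be a projection onto \(X\) with \(\|P\|\leq\lambda\). Let \(F\) be
the complement of the union of all clopen \(b\) with \(PM_b=0\). By
compactness \(P\) annihilates the functions vanishing on \(F\), so
\(\|Pf\|\leq\lambda\|f|F\|\) for all \(f\in C(\Omega)\). Let \(K_0\) be
the image of \(F\) in \((B_{X^*},w^*)\) under \(y\mapsto\delta_y|X\),
and let \(K\) be the Gleason cover of \(K_0\). Then (1) holds, and (3)
holds because \(K_0\) has weight at most \(\dens X\).

Under the hypothesis of (2) there are clopen sets
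\(b_\alpha\subset\Omega\), \(\alpha<\tau\), whose traces on \(F\) are
non-empty and pairwise disjoint. Choose \(f_\alpha\) of norm one,
supported by \(b_\alpha\), with \(Pf_\alpha\ne0\). We may assume that
\(\inf_\alpha\|Pf_\alpha\|>0\). The map \(e_\alpha\mapsto Pf_\alpha\)
defines an operator on \(c_0(\tau)\), and (R2) applies.
\end{proof}

\begin{Prop} \label{P:3}
An injective space \(X\) which contains \(C(\Delta_\kappa)\),
\(\kappa\) infinite, contains \(C(G_\kappa)\).
\end{Prop}
\begin{proof}
Extend the embedding to \(U\colon C(G_\kappa)\to X\), and its inverse to
\(V\colon X\to C(G_\kappa)\). Then \(T=VU\) is the identity on
\(C(\Delta_\kappa)\).

Let \(R\) be a positive operator on \(C(G_\kappa)\), and let \(a\) be a
non-empty clopen set. Let \(t\) be the infimum of \(\|M_bRM_b\|\) over
the non-empty clopen \(b\subset a\), and choose such a \(b\) with
\(\|M_bRM_b\|<t+1/8\). For every clopen \(b'\subset b\) we have
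\(R1_{b'}\geq t\) on \(b'\), since otherwise a subset of \(b'\) would
contradict the definition of \(t\). Hence \(M_b(R-tI)M_b\) is positive,
and so its norm is at most \(1/8\).

Applying this first to \(T^+\) and then to \(T^-\), we find
\(b\ne\emptyset\) and a scalar \(t\) with
\(\|M_b(T-tI)M_b\|\leq1/4\). Shrinking \(b\), we may assume that it is
the preimage of a basic clopen subset of \(\Delta_\kappa\). Then
\(T1_b=1_b\), so \(|t-1|\leq1/4\). It follows that \(U\) is an
isomorphism on \(C(b)\), and \(b\) is homeomorphic to \(G_\kappa\).
\end{proof}

\section{A construction of \(1\)-injective spaces} \label{S:3}
In this section we prove Theorem \ref{T:4}, on which Theorem \ref{T:1}
rests. The \(1\)-injective spaces are supplied by the following
proposition. Its proof is Tarski's fixed point argument \cite{T}, and it
is related to Baillon's theorem on decreasing families of hyperconvex
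spaces \cite{Ba}. It is important that the operators need not be order
continuous.

\begin{Prop} \label{P:4}
Let \(Z_n\), \(n\geq0\), be Dedekind complete vector lattices, let
\(R_n\colon Z_n\to Z_{n-1}\), \(n\geq1\), be positive linear maps, and
let \(0\leq h_n\in Z_n\) satisfy \(h_{n-1}=R_nh_n\). Let \(W\) consist
of the sequences \(f=(f_n)\) such that \(f_{n-1}=R_nf_n\) for all
\(n\geq1\) and, for some \(C\geq0\), \(|f_n|\leq Ch_n\) for all \(n\).
Normed by the least such \(C\), the space \(W\) is \(1\)-injective.
\end{Prop}
\begin{proof}
Order \(Z=\prod_nZ_n\) coordinatewise and define \(R\colon Z\to Z\) by
\(Rv=(R_{n+1}v_{n+1})_{n\geq0}\). The norm of \(W\) is the order unit
norm given by \((h_n)\). It therefore suffices to show that a non-empty
set \(A\subset W\) with an upper bound \(w\in W\) has a supremum in
\(W\).

Let \(\mathcal{V}\) be the set of upper bounds \(v\in Z\) of \(A\) such
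that \(Rv\leq v\). Then \(w\in\mathcal{V}\), and
\(v^0=\inf\mathcal{V}\) exists in \(Z\). Since \(Rv^0\leq Rv\leq v\)
for all \(v\in\mathcal{V}\), we have \(Rv^0\leq v^0\). As \(R\) is
positive and fixes the members of \(A\), it follows that
\(Rv^0\in\mathcal{V}\). Hence \(Rv^0=v^0\). Since \(v^0\) lies between a
member of \(A\) and \(w\), it belongs to \(W\). Every upper bound of
\(A\) in \(W\) belongs to \(\mathcal{V}\), so \(v^0\) is the least one.
\end{proof}

\begin{Thm} \label{T:4}
Let \(K\) be Stonean with \(c(K)\leq\theta\), where \(\theta\) is
infinite. Let \(S\) be a positive operator on \(C(K)\) such that
\(S\leq S^2\) and \(\|S\|\leq\lambda\), where \(\lambda\geq1\). For
every \(\epsilon>0\) there exist a \(1\)-injective space \(W\), an
operator \(H\colon C(K)\to W\), and a family \(\mathcal{U}\) of at most
\(\theta\) operators from \(W\) to \(C(K)\), such that \(H\) and the
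members of \(\mathcal{U}\) have norm at most one and
\begin{align}
&\|Sg\|\leq(\lambda+\epsilon)\|Hg\|+\epsilon\|g\|,
\quad g\in C(K), \label{2}\\
&\|f\|\leq(1+\lambda)\sup_{U\in\mathcal{U}}\|SUf\|,
\quad f\in W. \label{3}
\end{align}
\end{Thm}
\begin{proof}
Fix a set \(\Gamma\) of cardinality \(\theta\) and positive scalars
\(\epsilon_n\) with \(\sum_{n\geq1}\lambda^n\epsilon_n\leq\epsilon\).
Since \(0\leq S\leq S^2\), Proposition \ref{P:1} gives for each
\(n\geq1\) a partition \((p^n_i)_{i\in\Gamma}\) of \(K\) and functions
\(0\leq u^n_i\leq1\) in \(C(K)\) with
\begin{equation} \label{4}
\|M_{p^n_i}(S-S^2M_{u^n_i})\|\leq\epsilon_n,\quad i\in\Gamma.
\end{equation}
For \(\sigma=(i_1,\dots,i_n)\in\Gamma^n\) put
\(u_\sigma=u^1_{i_1}\cdots u^n_{i_n}\), with \(u_\emptyset=1\). We write
\(\sigma i\) for the sequence \(\sigma\) followed by \(i\). Let
\(Z_n=\ell_\infty(\Gamma^n,C(K))\), so that \(Z_0=C(K)\), and define
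\(R_n\colon Z_n\to Z_{n-1}\) and \(J_n\colon C(K)\to Z_n\) by
\[(R_nf)_\sigma=\sum_{i\in\Gamma}1_{p^n_i}Sf_{\sigma i},
\qquad (J_ng)_\sigma=S(u_\sigma g).\]
These operators are positive and have norm at most \(\lambda\). On
\(p^n_i\) the function \((J_{n-1}g-R_nJ_ng)_\sigma\) equals
\((S-S^2M_{u^n_i})(u_\sigma g)\). Thus
\(\|J_{n-1}-R_nJ_n\|\leq\epsilon_n\) by \eqref{4}, and the limits
\[H_n=\lim_{m\to\infty}R_{n+1}\cdots R_mJ_m\]
exist in operator norm. They are positive, \(H_{n-1}=R_nH_n\), and
\(\|H_n-J_n\|\leq\epsilon\).

Let \(W\) be the space of Proposition \ref{P:4} for \(h_n=H_n1\), and
put \(Hg=(H_ng)_{n\geq0}\). By positivity \(H\) maps into \(W\) and
\(\|H\|\leq1\). Since \(J_0=S\) and
\(\|H_0g\|\leq\|h_0\|\,\|Hg\|\leq(\lambda+\epsilon)\|Hg\|\), we obtain
\eqref{2}.

We now write \(f\in W\) as a family \((f_\sigma)\) of functions indexed
by all finite sequences in \(\Gamma\), and similarly for \(h\). Then
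\(0\leq h_\sigma\leq\lambda+\epsilon\), and
\begin{equation} \label{5}
f_\sigma=Sf_{\sigma i}\ \text{ and }\ h_\sigma=Sh_{\sigma i}
\ \text{ on } p^{n+1}_i,\quad\sigma\in\Gamma^n.
\end{equation}
For \(t>0\) set \(U_{\sigma,t}f=f_\sigma/(h_\sigma+t)\), and let
\(\mathcal{U}\) consist of the operators \(U_{\sigma,t}\) with \(t\)
rational. They have norm at most one. As \(U_{\sigma,t}f\) depends
continuously on \(t\), we may use real values of \(t\) in proving
\eqref{3}.

Let \(\|f\|=1\). On the set of pairs \((\sigma,x)\) with
\(h_\sigma(x)>0\) define \(r(\sigma,x)=f_\sigma(x)/h_\sigma(x)\). Then
\(\sup|r|=1\), and replacing \(f\) by \(-f\) if necessary, we have
\(\sup r=1\). Fix \(0<\eta<1\), and choose \(\delta>0\) so small that
the infimum \(m\) of the function
\[\Phi(\sigma,x)=1-r(\sigma,x)+\delta h_\sigma(x)^{-1/2}\]
is less than \(\eta\). Next choose \((\sigma,x)\), with
\(\sigma\in\Gamma^n\) say, such that
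\begin{equation} \label{6}
\Phi(\sigma,x)<\eta,\qquad
\Phi(\sigma,x)<m+\eta\delta(\lambda+\epsilon)^{-1/2}.
\end{equation}
These conditions are open in \(x\), so we may assume that
\(x\in p^{n+1}_i\) for some \(i\).

Put \(\sigma'=\sigma i\), \(t=h_\sigma(x)\) and \(\mu=S^*\delta_x\).
Then \(\mu\) is a positive measure of mass at most \(\lambda\). As in
Doob's \(h\)-transform, we pass to the measure
\(\rho=t^{-1}h_{\sigma'}\mu\) on the open set \(\{h_{\sigma'}>0\}\),
outside which \(f_{\sigma'}\) vanishes. On this set let
\(w=t/h_{\sigma'}\). By \eqref{5}, \(\rho\) is a probability measure and
\[\int r(\sigma',\cdot)\,d\rho=r(\sigma,x),\qquad
\int w\,d\rho\leq\lambda.\]
We integrate the inequality \(\Phi(\sigma',\cdot)\geq m\). Using
\eqref{6} and \(t\leq\lambda+\epsilon\), we get
\[1-r(\sigma,x)+\delta t^{-1/2}\int\sqrt{w}\,d\rho\ \geq\ m\ >\
1-r(\sigma,x)+(1-\eta)\delta t^{-1/2}.\]
Hence \(\int\sqrt w\,d\rho>1-\eta\), and by the Cauchy-Schwarz
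inequality
\[(1-\eta)^2\leq\int\frac{w}{1+w}\,d\rho\int(1+w)\,d\rho
\leq(1+\lambda)\int\frac{w}{1+w}\,d\rho.\]
Finally, since \(r\leq1\) and \(1-r(\sigma,x)<\eta\),
\begin{align*}
(SU_{\sigma',t}f)(x)&=\int r(\sigma',\cdot)\frac{w}{1+w}\,d\rho\\
&\geq\int\frac{w}{1+w}\,d\rho-\int\bigl(1-r(\sigma',\cdot)\bigr)\,d\rho
\geq\frac{(1-\eta)^2}{1+\lambda}-\eta.
\end{align*}
Letting \(\eta\) tend to \(0\) we obtain \eqref{3}.
\end{proof}

\section{A construction of independent families} \label{S:4}
This section prepares the proof of Theorem \ref{T:2}. Throughout it
\(K\) and \(L\) are Stonean and \(L\) is ccc. Call a cardinal \(\tau\)
{\em admissible} if \(\cf\tau>\aleph_0\) and \(\nu^{\aleph_0}<\tau\) for
all \(\nu<\tau\). In that case \(\tau>\cc\), and a countable product of
cardinals less than \(\tau\) is less than \(\tau\). Let
\(\mathcal{S}_\tau\) be the space of operators from \(C(K)\) to \(C(L)\)
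whose range has cardinality less than \(\tau\).

\begin{Prop} \label{P:5}
If \(\tau\) is admissible, then \(\mathcal{S}_\tau\) is a band.
\end{Prop}
\begin{proof}
Suppose that for every \(k\in\mathbb{N}\) there are a partition
\((p_{kn})_{n\in\mathbb{N}}\) of \(L\) and operators
\(T_{kn}\in\mathcal{S}_\tau\) with
\(\|M_{p_{kn}}(T-T_{kn})\|\leq1/k\). Then \(Tf\) is determined by the
countable family \((T_{kn}f)\), and so \(T\in\mathcal{S}_\tau\). By
Proposition \ref{P:1} and ccc, this applies to \(T\) whenever
\(|T|\leq|T'|\) for some \(T'\in\mathcal{S}_\tau\). It also applies when
\(0\leq T_\alpha\uparrow T\) with \(T_\alpha\in\mathcal{S}_\tau\),
because then \(\inf_\alpha(T-T_\alpha)1=0\).
\end{proof}

For an operator \(T\) we denote by \(T_\tau\) its component disjoint
from \(\mathcal{S}_\tau\). Thus \(T-T_\tau\in\mathcal{S}_\tau\),
\(|T_\tau|\leq|T|\), and \(|T_\tau|\) decreases as \(\tau\) increases.

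In the next proposition we follow the scheme of \cite{BF}, adding at
each stage one set which is independent of everything chosen before. In
a Boolean algebra such a set is obtained by gluing local choices along a
partition. This is not possible here, since the partition lies in \(L\)
and the sets to be glued lie in \(K\). Step 2 of the proof deals with
this difficulty.

\begin{Prop} \label{P:6}
Let \(\tau\) be admissible, let \(R\colon C(K)\to C(L)\) be a positive
operator disjoint from \(\mathcal{S}_\tau\) with \(R1=1\), and let
\(\epsilon>0\) be rational. There exist clopen sets
\(b_\alpha\subset K\), \(\alpha<\tau\), such that for every finite
\(F\subset\tau\) and every \(s\in\{0,1\}^F\) there is \(x\in L\) with
\(|R1_{b_\alpha}(x)-s_\alpha|<\epsilon\) for all \(\alpha\in F\).
\end{Prop}
\begin{proof}
By a complete subalgebra we mean a subalgebra of \(\Clop(L)\) closed
under the suprema of \(\Clop(L)\). By ccc it is enough to require this
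of countable suprema. Hence the complete subalgebra generated by
\(\nu\geq2\) sets has at most \(\nu^{\aleph_0}\) members.

For a complete subalgebra \(\A\), let \(C(\A)\) be the closed linear
span of the indicator functions of its members. If
\(|\A|\leq\nu=\nu^{\aleph_0}\), then \(|C(\A)|\leq\nu\). By Sikorski's
extension theorem \(\A\) is a retract of \(\Clop(L)\). A retraction
induces a positive multiplicative projection
\(E_\A\colon C(L)\to C(\A)\), and for \(a\in\A\) and scalar \(t\),
\begin{equation} \label{7}
f\geq t\text{ on }a\quad\text{implies}\quad E_\A f\geq t\text{ on }a.
\end{equation}
For a family \(\mathcal{D}\subset\Clop(K)\), let \(\A[\mathcal{D}]\) be
the complete subalgebra generated by \(\A\) and the closures of the sets
\(\{R1_d<q\}\), where \(q\) is rational and \(d\) belongs to the algebra
generated by \(\mathcal{D}\). For such \(d\) and \(q\), the open sets
\(\{R1_d<q\}\) and \(\{R1_d>q\}\) are unions of members of
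\(\A[\mathcal{D}]\). Put \(\eta=\epsilon/5\).

\smallskip
{\em Step 1. If \(\A\) is a complete subalgebra and \(|\A|<\tau\), there
are a partition \((a_n)_{n\geq1}\) of \(L\) into members of \(\A\) and
clopen sets \(c_n\subset K\) with the following property. On every
non-empty \(a\in\A\) with \(a\subset a_n\), the function \(R1_{c_n}\)
takes a value less than \(\eta\) and a value greater than \(1-\eta\).}

Indeed, \(E_\A R\in\mathcal{S}_\tau\), so \(R\wedge E_\A R=0\). Let
\(a'\in\A\) be non-empty. By \eqref{1} there are a clopen set \(c\) and
a non-empty clopen \(p\subset a'\) with
\(R1_{K\setminus c}+E_\A R1_c<\eta\) on \(p\). Let \(a''\subset a'\) be
the least member of \(\A\) containing \(p\). A non-empty \(a\in\A\) with
\(a\subset a''\) must meet \(p\). Hence \(R1_c>1-\eta\) somewhere on
\(a\) and, by \eqref{7}, \(R1_c<\eta\) somewhere on \(a\). We now take a
maximal disjoint family of such sets \(a''\).

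\smallskip
{\em Step 2. If \(\A\) is a complete subalgebra and \(|\A|<\tau\), there
is a clopen set \(b\subset K\) such that on every non-empty \(a\in\A\)
the function \(R1_b\) takes a value less than \(\epsilon\) and a value
greater than \(1-\epsilon\).}

Let \(\nu=|\A|^{\aleph_0}\), so that \(\cc\leq\nu<\tau\). By recursion
on \(\xi<\nu^+\) put
\[\A_\xi=\A[\{c^\zeta_n:\zeta<\xi,\ n\geq1\}],\]
and let \((a^\xi_n)\), \((c^\xi_n)\) be given by Step 1 for \(\A_\xi\).
This is legitimate as \(|\A_\xi|\leq\nu\). When \(\cf\xi>\aleph_0\) we
have \(\A_\xi=\bigcup_{\zeta<\xi}\A_\zeta\), so the whole sequence
\((a^\xi_n)_n\) lies in some earlier \(\A_\zeta\). These \(\xi\) form a
stationary subset of \(\nu^+\). By Fodor's lemma and the equality
\(\nu^{\aleph_0}=\nu\), there are \(\zeta_0<\nu^+\), a partition
\((a_n)\) into members of \(\B=\A_{\zeta_0}\), and an unbounded set
\(\Xi\subset\nu^+\) such that \(a^\xi_n=a_n\) for all \(\xi\in\Xi\) and
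all \(n\). Put \(R_0=E_\B R\). Its range has cardinality at most
\(\nu\).

We shall inductively choose pairs of disjoint sets \(b_n^+\), \(b_n^-\)
in the algebra generated by the sets \(c^\xi_m\) so that, with
\(d_n=\bigcup_{m<n}(b_m^+\cup b_m^-)\), the following hold.
\begin{enumerate}
\item[(i)] \(\|R_01_{b_n^+\cup b_n^-}\|\leq2^{-n}\eta\).
\item[(ii)] For every non-empty \(a\in\B\) with \(a\subset a_n\), and
for either sign, there is \(x\in a\) with \(R1_{d_n}(x)<\eta\) and
\(R1_{b_n^\pm}(x)>1-4\eta\).
\end{enumerate}
Suppose that the pairs with index less than \(n\) have been chosen. Take
\(\zeta\geq\zeta_0\) such that \(\{R1_{d_n}<\eta\}\) is a union of
members of \(\A_\zeta\), and \(N\) with \(4/N\leq2^{-n}\eta\). Choose
distinct ordinals \(\xi_1,\xi_1',\dots,\xi_N,\xi_N'\) in \(\Xi\), all
above \(\zeta\), such that the functions
\[\phi_j=1_{c_n^{\xi_j}}-1_{c_n^{\xi_j'}}\]
satisfy \(R_0(\phi_i\phi_j)=0\) for \(i<j\). This can be done one pair
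at a time, because the map
\(\xi\mapsto(R_0(\phi_i1_{c^\xi_n}))_{i<j}\) takes at most \(\nu\)
values, while \(\nu^+\) ordinals are available. Put
\[\phi=\frac1N\sum_{j=1}^N\phi_j,\qquad b_n^\pm=\{\pm\phi>1/2\}.\]
Then \(1_{b_n^+\cup b_n^-}\leq4\phi^2\) and \(R_0(\phi^2)\leq1/N\),
which gives (i).

Let \(a\) be as in (ii). Since \(\|R_01_{d_n}\|<\eta\), it follows from
\eqref{7} that \(a\) meets \(\{R1_{d_n}<\eta\}\). The intersection thus
contains a non-empty member of \(\A_\zeta\). We shrink this set \(2N\)
times, going through the chosen ordinals in increasing order. At the
ordinal \(\xi\) the current set belongs to \(\A_\xi\) and is contained
in \(a^\xi_n\). It therefore contains a non-empty member of
\(\A_{\xi+1}\) on which \(R1_{c^\xi_n}<\eta\), and also one on which
\(R1_{c^\xi_n}>1-\eta\). Making the appropriate choices, we reach a
point \(x\in a\) with \(R1_{d_n}(x)<\eta\) and
\(\pm R\phi(x)>1-2\eta\). As
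\(1_{K\setminus b_n^\pm}\leq2(1\mp\phi)\), (ii) follows.

The sets \(b_n^\pm\setminus d_n\) are pairwise disjoint. Let \(b\) be
the closure of \(\bigcup_n(b_n^+\setminus d_n)\). It is clopen and
disjoint from every \(b_n^-\setminus d_n\). A non-empty \(a\in\A\) meets
some \(a_n\). Applying (ii) to \(a\cap a_n\), we find a point of \(a\)
where \(R1_b>1-5\eta\) and another where \(R1_b<5\eta\).

\smallskip
{\em Step 3.} By recursion on \(\alpha<\tau\), let \(b_\alpha\) be given
by Step 2 for the algebra
\(\{\emptyset,L\}[\{b_\beta:\beta<\alpha\}]\), whose cardinality is less
than \(\tau\). Given \(F\) and \(s\), we start from \(L\) and shrink it
as above, going through \(F\) in increasing order. Any point of the
final set has the required property.
\end{proof}

\section{Main results} \label{S:5}
We now prove the results stated in the introduction.

\begin{proof}[{\bf Proof of Theorem \ref{T:1}}]
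We may assume that \(X\) is the range of a projection \(P\) on \(C(K)\),
where \(K\) is Stonean and \(c(K)\leq\theta\). Indeed, if \(X\) is
finite-dimensional we embed it in \(\ell_\infty\). Otherwise we use
Proposition \ref{P:2} and replace \(\lambda\) by \(\lambda^2\). So let
\(\|P\|\leq\lambda\). The operator \(S=|P|\) satisfies
\(S=|P^2|\leq S^2\) and \(\|S\|\leq\lambda\). Let \(W\), \(H\) and
\(\mathcal{U}\) be given by Theorem \ref{T:4} for \(\epsilon=1/4\).

Proposition \ref{P:1} for ``\(R\)''\(=P\) and ``\(T\)''\(=S\) gives at
most \(\theta\) functions \(g_i\) of norm at most one such that
\(\|Pg\|\leq\sup_i\|S(g_ig)\|+\|g\|/4\) for all \(g\in C(K)\). Together
with \eqref{2} this yields
\[\|x\|\leq2(\lambda+1/4)\sup_i\|H(g_ix)\|,\quad x\in X.\]
Thus \(x\mapsto(H(g_ix))_i\) embeds \(X\) in \(\ell_\infty(\theta,W)\).

Next apply Proposition \ref{P:1} for ``\(R\)''\(=S\), ``\(T\)''\(=P\)
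and ``\(\epsilon\)''\(=1/k\), \(k\in\mathbb{N}\). We obtain a set
\(\mathcal{G}\) of at most \(\theta\) functions of norm at most one such
that \(\|Sg\|\leq\sup_{g'\in\mathcal{G}}\|P(g'g)\|\) for all
\(g\in C(K)\). By \eqref{3}, the map
\[f\mapsto\bigl(P(g'\cdot Uf)\bigr)_{g'\in\mathcal{G},\,U\in\mathcal{U}}\]
embeds \(W\) in \(\ell_\infty(\theta,X)\), with distortion at most
\(\lambda(1+\lambda)\).

It follows that each of the spaces \(\ell_\infty(\theta,X)\) and
\(\ell_\infty(\theta,W)\) embeds in the other. The first is
\(\lambda\)-injective and the second is \(1\)-injective, so both
embeddings have complemented range. Both spaces are isometric to their
squares, and Pelczynski's decomposition method \cite{P} shows that they
are isomorphic. All the constants involved depend only on \(\lambda\).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:1}}]
The first assertion is the case \(\theta=\aleph_0\) of Theorem
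\ref{T:1}. For the second, extend an embedding of \(c_0(X)\) in \(X\) to
an operator \(U\colon\ell_\infty(X)\to X\), and extend its inverse to
\(V\colon X\to\ell_\infty(X)\). Then \(D=VU-I\) vanishes on \(c_0(X)\).
Let \((N_\alpha)_{\alpha<\omega_1}\) be infinite subsets of
\(\mathbb{N}\) with pairwise finite intersections.

Suppose that for every \(\alpha\) there is a norm one vector
\(z_\alpha\), supported by \(N_\alpha\), with \(Dz_\alpha\ne0\). For
some \(n\) and \(\delta>0\) we then have \(\|(Dz_\alpha)_n\|>\delta\)
for uncountably many \(\alpha\). Modulo \(c_0(X)\), any finitely many of
the \(z_\alpha\) are disjointly supported. So
\(e_\alpha\mapsto(Dz_\alpha)_n\) defines an operator from
\(c_0(\omega_1)\) to \(X\), and (R2) contradicts our hypothesis.

Therefore \(VU\) is the identity on the vectors supported by some
\(N_\alpha\), and \(X\) contains the injective space
\(\ell_\infty(X)\). Writing \(X\cong\ell_\infty(X)\oplus Y\), we obtain
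\[X\cong\ell_\infty(X)\oplus\ell_\infty(X)\oplus Y
\cong\ell_\infty(X)\oplus X\cong\ell_\infty(X).\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:2}}]
Let \(\kappa_0\) be the least cardinal with
\(\kappa_0^{\aleph_0}\geq\kappa\). Then \(\cc<\kappa_0\leq\kappa\),
\(\kappa_0^{\aleph_0}=\kappa^{\aleph_0}\), and
\(\nu^{\aleph_0}<\kappa_0\) for all \(\nu<\kappa_0\). If
\(\cf\kappa_0>\aleph_0\), put \(\tau_m=\kappa_0\) for all
\(m\in\mathbb{N}\). Otherwise choose infinite cardinals \(\nu_m\)
strictly increasing to \(\kappa_0\), and put
\(\tau_m=(\nu_m^{\aleph_0})^+\). In both cases \((\tau_m)\) is a
non-decreasing sequence of admissible cardinals not exceeding
\(\kappa\), and each of its subsequences has product
\(\kappa^{\aleph_0}\). The operators \(R_m=|T_{\tau_m}|\) form a
decreasing sequence.

By the open mapping theorem and Riesz's lemma there are \(\delta>0\) and
\(\kappa\) functions in the unit ball of \(C(K)\) whose images under
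\(T\) are at mutual distance at least \(\delta\). Two of them have the
same image under \(T-T_{\tau_m}\), whence \(\|R_m\|\geq\delta/2\).
Multiplying \(T\) by a scalar, we assume that \(\inf_m\|R_m\|>1\).

Suppose that \(D\subset K\) and \(p\subset L\) are clopen,
\(p\ne\emptyset\), and \(R_m1_D>1\) on \(p\). Then the operator
\begin{equation} \label{8}
f\mapsto\frac{R_m(1_Df)}{R_m1_D}\Big|\,p
\end{equation}
from \(C(K)\) to \(C(p)\) is positive, unital and dominated by
\(M_pR_m\). So Proposition \ref{P:6} applies to it, with
\(\tau=\tau_m\). Take \(N\) of the resulting sets, \(b_1,\dots,b_N\),
for a sufficiently small \(\epsilon\), and put
\(D^k=D\cap b_k\setminus\bigcup_{l\ne k}b_l\). We see that whenever
\(\|R_m1_D\|>1\), the set \(D\) contains any prescribed number \(N\) of
disjoint clopen sets \(D^k\) with \(\|R_m1_{D^k}\|>1\).

Assume moreover that \(\inf_j\|R_j1_D\|>1\). For every \(j\) there is
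\(k\leq N\) with
\[\|R_j1_{D\setminus D^k}\|\geq\|R_j1_D\|-\|T\|/N,\]
and one \(k\) serves infinitely many \(j\). Since \((R_j)\) decreases,
\(\inf_j\|R_j1_{D\setminus D^k}\|>1\) provided \(N\) is large enough.
Starting from \(D=K\), we can therefore inductively choose pairwise
disjoint clopen sets \(D_m\subset K\) and points \(x_m\in L\) with
\(R_m1_{D_m}(x_m)>1\).

For \(M\subset\mathbb{N}\) let \(D(M)\) be the closure of
\(\bigcup_{m\in M}D_m\). We apply (R1) to the measures
\(M\mapsto|T|1_{D(M)}(x_m)\) and pass to a subsequence. We may then
assume that there are non-empty clopen sets \(p_m\subset L\) with
\begin{equation} \label{9}
R_m1_{D_m}>1\quad\text{and}\quad
|T|1_{D(\mathbb{N}\setminus\{m\})}<1/4\quad\text{on }p_m.
\end{equation}
By Proposition \ref{P:1}, after shrinking \(p_m\), there is a function
\(g_m\) of norm at most one, supported by \(D_m\), such that
\begin{equation} \label{10}
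\|M_{p_m}(R_mM_{D_m}-TM_{g_m})\|\leq1/4.
\end{equation}
Apply Proposition \ref{P:6} with \(\epsilon=1/m\) to the operator
\eqref{8} for \(D=D_m\) and \(p=p_m\). We index the resulting sets as
\(b^m_\sigma\), \(\sigma\in\prod_{i\leq m}\tau_i\), this product having
cardinality \(\tau_m\). Let \(\Gamma=\prod_{i\in\mathbb{N}}\tau_i\), a
set of cardinality \(\kappa^{\aleph_0}\). Define continuous maps
\(\pi_m\colon K\to\{0,1\}^\Gamma\) by
\(\pi_m(y)(\gamma)=1_{b^m_{\gamma|m}}(y)\), where \(\gamma|m\) consists
of the first \(m\) terms of \(\gamma\).

For \(\phi\in C(\{0,1\}^\Gamma)\) let \(U\phi\in C(K)\) be equal to
\(g_m\cdot(\phi\circ\pi_m)\) on \(D_m\), for all \(m\), and to \(0\)
outside \(D(\mathbb{N})\). Then \(\|U\|\leq1\), and \eqref{9},
\eqref{10} give
\begin{equation} \label{11}
\bigl|TU\phi-R_m\bigl(1_{D_m}\cdot(\phi\circ\pi_m)\bigr)\bigr|
\leq\|\phi\|/2\quad\text{on }p_m.
\end{equation}
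Suppose that \(\phi\) depends on a finite set \(F\) of coordinates, and
that \(\phi(s)=\|\phi\|=1\) for some \(s\). For large \(m\) the
sequences \(\gamma|m\), \(\gamma\in F\), are distinct. Hence there is
\(x\in p_m\) such that the probability measure which represents
\eqref{8} at \(x\) gives mass at least \(1-|F|/m\) to the set
\(\{y:\pi_m(y)|F=s|F\}\). For \(m>2|F|\) we deduce from \eqref{9} and
\eqref{11} that \(TU\phi(x)\geq1/2-2|F|/m\). Thus
\(\|TU\phi\|\geq1/2\). By symmetry and density,
\(\|TU\phi\|\geq\|\phi\|/2\) for all \(\phi\).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:2}}]
By Proposition \ref{P:3} it suffices to show that \(X\) contains
\(C(\Delta_{\kappa^{\aleph_0}})\). If \(\kappa\leq\cc\) this follows
from (R3), since \(\Delta_\cc\) is separable. Let \(\kappa>\cc\), and
represent \(X\) as the range of a projection \(P\) on \(C(K)\), with
\(K\) as in Proposition \ref{P:2}.

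In case (2) the space \(K\) is ccc, and we apply Theorem \ref{T:2} to
\(T=P\). In case (1) we use the Rademacher functions to embed the given
copy of \(\ell_1(\kappa)\) in \(C(G_\kappa)\), and extend this embedding
to \(V\colon X\to C(G_\kappa)\). As \(G_\kappa\) is ccc, Theorem
\ref{T:2} applies to \(T=VP\). In either case \(PU\) is the desired
embedding.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:3}}]
We may assume that \(X\) is infinite-dimensional and is the range of a
projection \(P\) on \(C(K)\), with \(K\) as in Proposition \ref{P:2}.
Put \(\kappa=(\dens X)^{\aleph_0}\). We first check that
\(|\Clop(K)|\leq\kappa\) and that \(X\) contains \(C(G_\kappa)\).

If \(X\) does not contain \(\ell_\infty(\omega_1)\), then \(K\) is ccc,
and the two assertions follow from Proposition \ref{P:2}(3) and
Corollary \ref{C:2}. Suppose that \(\dens X=\cc\), and that \(K\) has
\(\theta\) disjoint non-empty open sets, \(\theta\) infinite. If
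\(\theta\) is regular, Proposition \ref{P:2}(2) shows that
\(2^\theta=\cc\), because \(\dens\ell_\infty(\theta)=2^\theta\). If
\(\theta\) is singular, it is a sum of \(\cf\theta\) smaller regular
cardinals, and so \(2^\theta\leq\cc^{\cf\theta}=\cc\). Hence
\(\cc^\theta=\cc\) in all cases, and \(|\Clop(K)|\leq\cc\) by
Proposition \ref{P:2}(3). Moreover, \(X\) contains \(C(G_\cc)\) by (R3)
and Proposition \ref{P:3}.

Since \(C(G_\kappa)\) is injective and isometric to its square, we have
\(X\cong X\oplus C(G_\kappa)\). We shall renorm the latter space.

Write \(\ell_\infty(C(K))=C(\Sigma)\). The space \(\Sigma\) is Stonean
and has at most \(\kappa\) clopen subsets, so it embeds in
\(\Delta_\kappa\). Lifting this embedding, we regard \(\Sigma\) as a
closed subset of \(G_\kappa\). Define operators \(Q\) and \(V\) on
\(\ell_\infty(C(K))\) by
\[(Qf)_n=(I-P)f_n+Pf_{n+1},\qquad(Vf)_n=(I-P)f_n+Pf_{n-1},
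\quad n\geq1,\]
where \(f_0=0\). Then \(QV=I\) and
\(\ker Q=\{(x,0,0,\dots):x\in X\}\). Rescaling \(Q\) and \(V\), we
assume that \(\|Q\|=1\). Consider the pull-back
\[Y=\{(f,g)\in C(\Sigma)\oplus_\infty C(G_\kappa):Qf=g|\Sigma\}.\]
The map \((f,g)\mapsto(f-V(g|\Sigma),g)\) is an isomorphism from \(Y\)
onto \(\ker Q\oplus C(G_\kappa)\). Hence \(Y\cong X\).

It remains to identify \(Y^*\). Every functional on \(Y\) is given by a
pair \((\mu,\rho)\) of Radon measures on \(\Sigma\) and \(G_\kappa\).
Replacing \(\mu\) by \(\mu+Q^*(\rho|\Sigma)\), we may assume that
\(\rho\) is carried by \(G_\kappa\setminus\Sigma\). We claim that the
norm of the functional is then \(\|\mu\|+\|\rho\|\).

Given \(\epsilon>0\), choose \(f\in C(\Sigma)\) and
\(g_0\in C(G_\kappa)\) of norm at most one with
\(\mu(f)>\|\mu\|-\epsilon\) and \(\rho(g_0)>\|\rho\|-\epsilon\). Choose
also a compact set \(F\subset G_\kappa\setminus\Sigma\) with
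\(|\rho|(G_\kappa\setminus F)<\epsilon\). Since \(\|Qf\|\leq1\),
Tietze's theorem gives \(g\in C(G_\kappa)\) of norm at most one which
equals \(Qf\) on \(\Sigma\) and \(g_0\) on \(F\). Then \((f,g)\) lies in
the unit ball of \(Y\), and
\(\mu(f)+\rho(g)>\|\mu\|+\|\rho\|-4\epsilon\). This proves the claim.
Thus \(Y^*\) is isometric to the \(\ell_1\)-sum of the spaces of Radon
measures on \(\Sigma\) and on \(G_\kappa\setminus\Sigma\), and \(Y\) is
an \(L_1\)-predual.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In the proof of Theorem \ref{T:1} the cardinal \(\theta\) only
counts the pieces of countably many partitions of \(K\). This is why the
density of \(X\) plays no role.
\item The proof of Theorem \ref{T:3} applies to every injective space
which, for some infinite \(\kappa\), contains \(\ell_1(\kappa)\) and
embeds in \(C(K)\) with \(K\) Stonean and
\(|\Clop(K)|\leq\kappa^{\aleph_0}\).
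\end{enumerate}
\end{remark}

Our arguments do not decide whether the hypothesis on
\(\ell_\infty(\omega_1)\) is needed in Corollary \ref{C:1} and Theorem
\ref{T:3}.

{\em Question:} Is there an injective space \(X\) such that
\(\ell_\infty(X)\) is not isomorphic to a \(1\)-injective space? Is
every injective space isomorphic to an \(L_1\)-predual?

\begin{thebibliography}{99}
\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, {\em Positive
operators}, Academic Press, 1985.
\bibitem{Am} D. Amir, {\em Projections onto continuous function spaces},
Proc. Amer. Math. Soc. {\bf 15} (1964), 396--402.
\bibitem{Ar} S. Argyros, {\em On the dimension of injective Banach
spaces}, Proc. Amer. Math. Soc. {\bf 78} (1980), 267--268.
\bibitem{AC} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo,
M. Gonz\'alez and Y. Moreno, {\em Separably injective Banach spaces},
Lecture Notes in Math. {\bf 2132}, Springer, 2016.
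\bibitem{Ba} J.-B. Baillon, {\em Nonexpansive mapping and hyperconvex
spaces}, Contemp. Math. {\bf 72} (1988), 11--19.
\bibitem{BF} B. Balcar and F. Fran\v{e}k, {\em Independent families in
complete Boolean algebras}, Trans. Amer. Math. Soc. {\bf 274} (1982),
607--618.
\bibitem{DL} B. Deregowska and B. Lewandowska, {\em Projection constants
and Banach-Mazur distance in codimension two}, arXiv:2610.06141.
\bibitem{Ga} I. Gasparis, {\em On contractively complemented subspaces
of separable \(L_1\)-preduals}, arXiv:math/0009160.
\bibitem{Gl} A. M. Gleason, {\em Projective topological spaces},
Illinois J. Math. {\bf 2} (1958), 482--489.
\bibitem{Go} D. B. Goodner, {\em Projections in normed linear spaces},
Trans. Amer. Math. Soc. {\bf 69} (1950), 89--108.
\bibitem{H} R. Haydon, {\em On dual \(L^1\)-spaces and injective bidual
Banach spaces}, Israel J. Math. {\bf 31} (1978), 142--152.
\bibitem{IS} J. R. Isbell and Z. Semadeni, {\em Projection constants and
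spaces of continuous functions}, Trans. Amer. Math. Soc. {\bf 107}
(1963), 38--48.
\bibitem{KL} T. Kania and G. Lewicki, {\em Complex \((1^+)\)-injective
Banach spaces are \(1\)-injective}, arXiv:2610.14121.
\bibitem{Ke} J. L. Kelley, {\em Banach spaces with the extension
property}, Trans. Amer. Math. Soc. {\bf 72} (1952), 323--326.
\bibitem{Ko} S. Koppelberg, {\em Handbook of Boolean algebras}, Vol. 1,
North-Holland, 1989.
\bibitem{KR} P. Koszmider and M. Rojek, {\em Almost disjoint families
and some automorphic and injective properties of \(\ell_\infty/c_0\)},
arXiv:2509.22376.
\bibitem{LL} A. J. Lazar and J. Lindenstrauss, {\em Banach spaces whose
duals are \(L_1\) spaces and their representing matrices}, Acta Math.
{\bf 126} (1971), 165--193.
\bibitem{L1} J. Lindenstrauss, {\em Extension of compact operators},
Mem. Amer. Math. Soc. {\bf 48} (1964).
\bibitem{L2} J. Lindenstrauss, {\em On complemented subspaces of \(m\)},
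Israel J. Math. {\bf 5} (1967), 153--156.
\bibitem{N} L. Nachbin, {\em A theorem of the Hahn-Banach type for
linear transformations}, Trans. Amer. Math. Soc. {\bf 68} (1950),
28--46.
\bibitem{dP} B. de Pagter, {\em The components of a positive operator},
Indag. Math. {\bf 45} (1983), 229--241.
\bibitem{P} A. Pelczynski, {\em Projections in certain Banach spaces},
Studia Math. {\bf 19} (1960), 209--228.
\bibitem{R1} H. P. Rosenthal, {\em On relatively disjoint families of
measures, with some applications to Banach space theory}, Studia Math.
{\bf 37} (1970), 13--36.
\bibitem{R2} H. P. Rosenthal, {\em On injective Banach spaces and the
spaces \(L^\infty(\mu)\) for finite measures \(\mu\)}, Acta Math.
{\bf 124} (1970), 205--248.
\bibitem{R3} H. P. Rosenthal, {\em On factors of \(C([0,1])\) with
non-separable dual}, Israel J. Math. {\bf 13} (1972), 361--378;
correction, ibid. {\bf 21} (1975), 93--94.
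\bibitem{T} A. Tarski, {\em A lattice-theoretical fixpoint theorem and
its applications}, Pacific J. Math. {\bf 5} (1955), 285--309.
\bibitem{W} J. Wolfe, {\em Injective Banach spaces of continuous
functions}, Trans. Amer. Math. Soc. {\bf 235} (1978), 115--139.
\bibitem{Z} M. Zippin, {\em The finite-dimensional \(P_\lambda\) spaces
with small \(\lambda\)}, Israel J. Math. {\bf 39} (1981), 359--364.
\end{thebibliography}

\end{document}
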